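\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
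\newcommand{\kk}{\mathbf k}

\begin{document}

\title[Hankel transforms for base change]{Hankel transforms for base change, and the limits of abelian factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the ``beyond endoscopy'' program, the functional equation of an $L$-function should come from a Poisson summation formula for a ``Hankel transform'' on the Kuznetsov formula. The transforms computed by Jacquet and by Sakellaridis are abelian: they are compositions of Fourier convolutions, changes of variables and scalar factors, all defined over the ground field. Sakellaridis expressed the hope that this structure extends to other $L$-functions.

We decide this question for the $L$-functions $L(\tau_K\otimes\chi,s)$ that govern base change for $\PGL_2$ along an arbitrary extension $K/k$ of number fields. The Hankel transform has an abelian factorization over $k$, uniform in $\chi$ and in the additive character, if and only if $[K:k]\le 3$. For cubic extensions, normal or not, we give an explicit formula, valid at every place. In degree at least four there is no factorization, even if one may also use the Hankel transforms of all fields that do not contain $K$. The obstruction lies in the plane Cremona group over a non-closed field, and comes down to a congruence between intersection numbers.
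\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Langlands proposed to extract $L$-functions and functorial lifts from the geometric side of a trace formula. In \cite{SakI,SakII}, Sakellaridis studied the local operators that such a proof would need. Among them is the \emph{Hankel transform} of an $L$-function: the operator on Kuznetsov orbital integrals which acts on relative characters by the local gamma factor. Jacquet's formula for the standard $L$-function \cite{Jac03}, and the formula for the symmetric square in \cite[\S 9]{SakII}, are both words in very simple operators. Each letter is given by algebraic data over the global field, so each letter should preserve a sum over rational points. If this held in general, Poisson summation would offer a way to new functional equations.

Base change is a natural test. Let $K/k$ be an extension of number fields of degree $n$, and $\tau$ a cuspidal representation of $\PGL_2$ over $k$. By the converse theorem, the base change $\tau_K$ is automorphic once the functions $L(\tau_K\otimes\chi,s)$ have the expected analytic properties for all Hecke characters $\chi$ of $K$. At a place that splits in $K$, their Hankel transform is a product of $n$ of Jacquet's operators, so it is abelian. But the Galois group permutes these $n$ factors, and the product is not a formula over $k$. The question is whether it can be rearranged into one.

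I show that this is possible exactly when $n\le 3$.

\subsection{Notation}

Let $F$ be a local field of characteristic zero, with a non-trivial additive character $\psi$ and self-dual measure $dy$. Put $d^\times y=dy/|y|$, and write $\hat\varphi(\nu)=\int\varphi(y)\nu(y)\,d^\times y$ for Mellin transforms. We abbreviate $\gamma(\cdot,\frac12,\psi)$ to $\gamma(\cdot)$. Over an \'etale $F$-algebra $E$ we use the character $\psi\circ\tr$, and write $\gamma_E$.

Square-integrable half-densities on the Kuznetsov quotient of $\PGL_2$ form the space $L^2(F^\times,d^\times y)$, see \S\ref{ssKuz}. Let $\Pi$ be an irreducible tempered representation of $\GL_r(F)$, and $\chi$ a unitary character of $E^\times$. We will use the following unitary operators on this space.
\begin{itemize}
\item The Hankel transforms $\HH_\Pi$ and $\HH_{E,\chi}$ act on the relative character of $\tau$ by $\gamma(\Pi\times\tau)$ and $\gamma_E(\tau_E\otimes\chi)$, respectively.
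\item The operators $\Phi_\Pi$ and $\Phi_{E,\chi}$ multiply $\hat\varphi(\nu)$ by $\gamma(\Pi\otimes\nu)$ and $\gamma_E(\chi\cdot\nu\circ\Nm)$, respectively.
\item The inversion $\iota$ is given by $\iota\varphi(y)=\varphi(y^{-1})$.
\end{itemize}
The operator $\Phi_{E,\chi}$ is a Fourier convolution:
\[
\Phi_{E,\chi}\varphi(y)=\int_{E^\times}\varphi(y\Nm x)\,\chi^{-1}(x)\,|x|_E^{\frac12}\,\psi(\tr x)\,d^\times x .
\]
A function of $y$ inside a composition of operators stands for multiplication by that function.

\subsection{Degree at most three}

\begin{theorem}\label{thmcubic}
Let $\Pi$ be an irreducible tempered representation of $\GL_3(F)$, with central character $\omega$. Then
\begin{equation}\label{GL3formula}
\HH_\Pi=\iota\circ\Phi_\Pi\circ\psi(y)\circ\Phi_\Pi^{-1}\circ\Phi_\omega\circ\psi(y^{-1})\circ\Phi_\Pi .
\end{equation}
In particular, let $K$ be an \'etale cubic $F$-algebra, with discriminant character $\eta$ and Langlands constant $\lambda(K/F,\psi)$. For every unitary character $\chi$ of $K^\times$, with $\omega=\eta\cdot\chi|_{F^\times}$,
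\begin{equation}\label{cubicformula}
\HH_{K,\chi}=\lambda(K/F,\psi)^{-1}\,\iota\circ\Phi_{K,\chi}\circ\psi(y)\circ\Phi_{K,\chi}^{-1}\circ\Phi_\omega\circ\psi(y^{-1})\circ\Phi_{K,\chi}.
\end{equation}
\end{theorem}

For a cubic extension of number fields, \eqref{cubicformula} is one formula over $k$, valid at all places. Degree one is Jacquet's formula, and degree two follows from these two cases.

\subsection{Degree at least four}

Definition \ref{defword} makes the notion of an \emph{abelian word over $k$} precise. Its letters are rational changes of variable, multiplications by additive and multiplicative characters of rational functions, and Fourier convolutions over arbitrary finite extensions of $k$. Auxiliary characters are allowed. So are locally constant factors, such as Hilbert symbols and Weil indices. The transforms of \cite{Jac03} (for $\GL_2$) and \cite[\S 9]{SakII} are of this form.

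\begin{theorem}\label{thmmain}
Let $K/k$ be an extension of number fields of degree $n\ge4$. No abelian word over $k$ represents the Hankel transform of $K$, even at a single finite place that splits completely in $K$.

This remains true if the word may contain the Hankel transforms, and their inverses, of fields $E/k$ into which $K$ does not embed. (The place is then assumed to split in those fields as well.)
\end{theorem}

Thus the Hankel transform of $K$ cannot be built in this way from abelian operators, from smaller fields, or from unrelated larger ones. The proof also shows that \eqref{GL3formula} has no analog for $\GL_n$ with $n\ge4$, even if character twists of \emph{all} Langlands gamma factors of $\Pi$ are allowed (Corollary \ref{corGLn}).

\subsection{The method}

When $\chi$ and $\psi$ oscillate rapidly, each of our operators moves wave packets by a birational map of the cotangent plane. This plane has coordinates $(y,\sigma)$ and symplectic form $d\sigma\wedge dy/y$. An abelian letter preserves one of the two rulings of the plane. A Hankel transform preserves the pencil of parabolas $\sigma^2+y=c$, and that of $K$ has a Galois orbit of $n$ base points.

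Given a factorization, we follow the exceptional classes of these $n$ points through it. They have to cross a certain wall in the Picard--Manin space. Their intersection number with the class defining the wall stays congruent to $\pm2$ modulo $n$. For $n\ge 4$ it therefore has absolute value at least two, and the Hodge index theorem leaves only one way to cross. Finally, a ruling cannot produce that crossing, because the polar divisor of the symplectic form contains a section of each ruling, but no curve of odd degree over the $c$-line.

\subsection{Earlier work, and what is not proved}

Non-normal cubic base change is due to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS81}. Mao and Rallis \cite{MR} approached it by a relative trace formula, Herman \cite{Her} treated quadratic base change by beyond endoscopy, and Getz \cite{Getz} proposed an approach to the non-solvable case. Formula \eqref{GL3formula} is an analog, over local fields, of Thomae's transformation of ${}_3F_2(1)$. The operators $\Phi_\Pi$ are essentially those of the Voronoi formula, see \cite{SW}. Qi \cite{Qi} formally derived a related expression for Archimedean Bessel functions of $\GL_3$. Luo and Ng\^o \cite{LN} give kernels for general representations of the dual group of $\GL_2$; these involve sums over tori and truncations, and are not words of the kind studied here.

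The view of Hankel transforms as quantizations is taken from \cite{SakICM}. The map attached to Jacquet's operator is a B\"acklund transformation of the Toda lattice, cf.\ \cite{PG,GLO}. The lattice that we use is due to Manin \cite{Man}, and is a standard tool for Cremona groups \cite{Can}. Lamy--Zimmermann \cite{LZ} and Schneider \cite{Sch} showed that large Galois orbits of base points give independent generators of Cremona groups over non-closed fields. Here the abelian letters also have base points of arbitrary degree, and it is the symplectic form that separates them from Hankel transforms.

I do not prove any new case of functoriality, nor a Poisson summation formula. Theorem \ref{thmmain} delimits a method. It concerns words that act on each character $\chi$ separately, as those of \cite{Jac03,SakII} do. It does not exclude operators that mix different characters, or arguments that pass through other trace formulas. For instance, it applies to cyclic extensions, where base change is known by the twisted trace formula.

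\section{Hankel transforms and abelian words}

\subsection{The Kuznetsov quotient}\label{ssKuz}

Let $G=\GL_2(F)$, let $N$ be its upper triangular unipotent subgroup, and put $\mathcal L=L^2(N\backslash G,\psi)$. For $W\in\mathcal L$ set
\begin{equation}\label{orbital}
O_W(a,t;\xi)=|at|^{-\frac12}\int_F W\begin{pmatrix}0&a\\ \xi t&x\end{pmatrix}\psi(-x/t)\,dx,
\end{equation}
a Fourier transform in the $L^2$-sense. At $\xi=1$, for a test function $W$, this is the Kuznetsov orbital integral, normalized as a half-density.

In the coordinates $\left(\begin{smallmatrix}0&a\\ t&x\end{smallmatrix}\right)$ the invariant measure is $|a|^{-1}d^\times a\,d^\times t\,dx$. Hence $W\mapsto O_W$ is a unitary isomorphism
\[
\mathcal L\xrightarrow{\ \sim\ }L^2(d^\times a\,d^\times t)\,\hat\otimes\,L^2(d^\times\xi).
\]
The element $\diag(d,1)$ acts by $\xi\mapsto d\xi$, and $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ by multiplication by $\psi(\xi u)$. These operators act irreducibly on the second factor. So every bounded $G$-endomorphism of $\mathcal L$ has the form $H\otimes1$, and we call $H$ its \emph{descent}.

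By the Whittaker--Plancherel theorem (see \cite[\S2]{BP}), $\mathcal L$ is decomposed by the pairings $\int_{N\backslash G}WW'$, where $W'$ lies in the $\psi^{-1}$-Whittaker model of a tempered representation $\tau$. These pairings converge on the Harish-Chandra Schwartz space. Let $z_\Pi$ be the unitary endomorphism of $\mathcal L$ that multiplies them by $\gamma(\Pi\times\tau)$.

The same discussion applies with a fixed central character. For the trivial one, $O_W$ depends on $(a,t)$ only through $y=a/t$. We define $\HH_\Pi$ to be the descent of $z_\Pi$ to $L^2(F^\times,d^\times y)$, and define $\HH_{E,\chi}$ similarly. In particular,
\begin{equation}\label{split}
\HH_{F^n,(\chi_1,\dots,\chi_n)}=\HH_{\chi_1}\circ\cdots\circ\HH_{\chi_n}.
\end{equation}

\subsection{Jacquet's formula}

For a unitary character $\chi$ of $F^\times$, the formula of \cite{Jac03}, in the form given in \cite[\S8]{SakHanoi} and \cite[\S9]{SakII}, reads
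\begin{equation}\label{Jacquet}
\HH_\chi=(\iota\circ\Phi_\chi\circ\iota)\circ\psi(-y)\circ\Phi_\chi .
\end{equation}
To match normalizations, recall that $z_\chi$ is convolution by the Godement--Jacquet kernel $\chi^{-1}(\det h)|\det h|\psi(\tr h)$. The Gaussian integral
\[
\iint\psi(uvt/a'+u+v)\,du\,dv=|a'/t|\,\psi(-a'/t)
\]
gives, for its descent from $(a,t)$ to $(a',t')$, the kernel
\[
\chi^{-1}\Big(\frac{at}{a't'}\Big)\Big|\frac{at}{a't'}\Big|^{\frac12}\psi\Big(\frac a{a'}-\frac{a'}t+\frac t{t'}\Big).
\]
The three terms of the phase are the three factors of \eqref{Jacquet}.

\subsection{Words}

Let $k$ be a subfield of $F$, and $K/k$ a finite field extension. For a finite extension $E/k$, write $R_E=\operatorname{Res}_{E/k}\Gm$ and $E_F=E\otimes_kF$. Let $T$ be any $k$-torus with a homomorphism $\lambda_K:R_K\to T$ of finite kernel. The basic case is $T=R_K$; a larger torus provides auxiliary variables.

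We consider $T$-equivariant operators on the Kuznetsov quotient of $T\times\PGL_2$. After Mellin transform along $T$, these are families of operators in the variable $y$, indexed by $\psi$ and by the unitary characters $\chi$ of $T(F)$.

\begin{definition}\label{defword}
A \emph{letter over $k$} is a family of one of the following types.
\begin{enumerate}
\item[(I)] The operator
\[
\varphi\mapsto u(y)\,\chi(g(y))\,\psi(h(y))\,\varphi(m(y)),
\]
where $m\in\PGL_2(k)$, $g\in T(k(y))$ and $h\in k(y)$. The factor $u=u_{\chi,\psi}$ may be any family of functions with the following property: every point outside a fixed finite set has a neighborhood on which each $u_{\chi,\psi}$ is a non-zero constant.
\item[(II)] Multiplication of $\hat\varphi(\nu)$ by
\[
\gamma_{E_F}\big(\eta\cdot(\chi\circ\lambda)\cdot(\nu^a\circ\Nm)\big)^{\pm1},
\]
where $E/k$ is a finite extension, $\lambda:R_E\to T$ is a $k$-homomorphism, $a\in\Z$, and $\eta$ is a fixed quasi-character of $E_F^\times$. We take $a\neq 0$, since scalars are of type (I).
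\item[(III)] The operator $\HH_{E_F,\chi\circ\lambda}^{\pm1}$, with $E$ and $\lambda$ as in (II).
\end{enumerate}
A \emph{word} is a finite composition of letters. It is \emph{abelian} if it contains no letter of type (III).

For non-Archimedean $F$, a word $A$ \emph{represents the Hankel transform of $K$} if, for all $\chi$ and $\psi$, there is a scalar $C_{\chi,\psi}$ such that
\[
A\varphi=C_{\chi,\psi}\,\HH_{K_F,\chi\circ\lambda_K}\,\varphi
\]
whenever $\varphi$ and its successive images under the letters of $A$ are defined and lie in $C_c^\infty(F^\times)$.
\end{definition}

The last condition is deliberately weak. Any identity on $L^2$, or on a space of test measures containing $C_c^\infty(F^\times)$, implies it. Note also that, for non-Archimedean $F$, powers of absolute values of rational functions are admissible factors $u$.

\begin{remark}
Type (I) contains all $T$-equivariant birational changes of variables of $T\times\PP^1$. Type (II) is Fourier convolution along $(\lambda,\Nm^a):R_E\to T\times\Gm$. In the symmetric-square transform of \cite[\S9]{SakII}, the two outer convolutions are of type (II). The translation $\delta_{1-4\zeta^{-2}}$ is a factor $\chi(g)$. The middle convolution, with its quadratic characters and its $\lambda$-constant, is a factor $u$.
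\end{remark}

\section{The Hankel transform for a cubic extension}

In this section we prove Theorem \ref{thmcubic}. The idea is to realize the functional equation for $\GL_3\times\GL_2$ by three applications of the one for $\GL_3\times\GL_1$.

\subsection{The two functional equations}

Let $W$ belong to the $\psi$-Whittaker model of $\Pi$. Write $W[p;q;r]$ for its value at the matrix with rows $p,q,r$, and let $e_1,e_2,e_3$ be the standard row vectors. Adding $x$ times a row to the row just above it multiplies $W$ by $\psi(x)$. Adding a multiple of the third row to the first does not change it.

We use the local functional equations of \cite{JPSS83,Jac09} at the central point. All integrals in them converge absolutely there, since $\Pi$ is tempered.

The equation for $\GL_3\times\GL_1$ says that, for every basis $(p,q,r)$ of $F^3$,
\begin{equation}\label{FE1}
\Phi_\Pi\Big(a\mapsto|a|^{-\frac12}W[ap;q;r]\Big)(b)=|b|^{-\frac12}\int_FW[q;r;bp+zr]\,dz .
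\end{equation}

For $g\in G$, put $W_0(g)=W\left(\begin{smallmatrix}g&0\\0&1\end{smallmatrix}\right)$ and $W_1(g)=W\left(\begin{smallmatrix}0&1\\g&0\end{smallmatrix}\right)$. By the standard bound for tempered Whittaker functions, both lie in the Harish-Chandra Schwartz space of $N\backslash G$. The equation for $\GL_3\times\GL_2$ says that $\int W_1W'=\gamma(\Pi\times\tau)\int W_0W'$. In other words,
\[
W_1=z_\Pi W_0 .
\]
The functions $W_0$ are dense in $\mathcal L$, because they form a non-zero subspace stable under the mirabolic subgroup of $\GL_3(F)$, which acts irreducibly on $\mathcal L$. So it is enough to compute $O_1=O_{W_1}$ from $O_0=O_{W_0}$.

\subsection{The computation}

The variable $\xi$ is a parameter throughout, and we omit it from the notation. Let $\Phi$ denote $\Phi_\Pi$, acting in the first of two variables. Define
\begin{align*}
Q(z,t)&=|zt|^{\frac12}\,W[\xi e_1;\,e_2;\,(0,-zt,z)],\\
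R(a,x)&=|x/a|^{\frac12}\,W[ae_3;\,(\xi,0,x);\,e_2],\\
S(a,x)&=|a|^{-\frac12}\,W[a\xi e_1;\,(\xi,0,x);\,e_2].
\end{align*}

\begin{proposition}\label{propsteps}
These functions are square-integrable for the multiplicative Haar measures, and almost everywhere
\begin{align}
\Phi O_0(b,t)&=\psi(-t/b)\,\omega(t)\,Q(-b/t^2,t),\label{step1}\\
\Phi R(z,x)&=\int Q(z,t)\,|xt|^{\frac12}\psi(xt)\,d^\times t,\label{step2}\\
R(a,x)&=\psi(a/x)\,S(-a/x,x),\label{step3}\\
\Phi S(b,x)&=\omega(x)\,O_1(1/x,b/x).\label{step4}
\end{align}
\end{proposition}

\begin{proof}
Apply \eqref{FE1} to the basis $(e_2,(t_0,x,0),e_3)$. We have
\[
(t_0,x,0)=t_0e_1-\tfrac{xz}b\,e_3+\tfrac xb\,(0,b,z),
\]
so the right-hand side is
\[
|b|^{-\frac12}\int\psi(-xz/b)\,W[t_0e_1;e_3;(0,b,z)]\,dz .
\]
The operator $\Phi$ commutes with the $L^2$-Fourier transform in $x$. Fourier inversion, at the dual variable $1/t$ and with $t_0=\xi t$, gives
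\[
\Phi O_0(b,t)=|b/t|^{\frac12}\,W[\xi te_1;\,e_3;\,(0,b,-b/t)].
\]
Now write $e_3=te_2-\frac tb(0,b,-b/t)$, and take out the central element $t$. This proves \eqref{step1}, and shows that $Q$ is square-integrable.

Next apply \eqref{FE1} to $(e_3,(\xi,0,x),e_2)$. Since
\[
(\xi,0,x)=\xi e_1-\tfrac{x\beta}z\,e_2+\tfrac xz\,(0,\beta,z),
\]
we obtain
\[
\Phi R(z,x)=|x/z|^{\frac12}\int\psi(-x\beta/z)\,W[\xi e_1;e_2;(0,\beta,z)]\,d\beta .
\]
The substitution $\beta=-zt$ gives \eqref{step2}. Its right-hand side is a unitary Fourier transform of $Q$, so $R$ is square-integrable.

Equation \eqref{step3} follows from $ae_3=-\frac ax\,\xi e_1+\frac ax(\xi,0,x)$.

Finally, apply \eqref{FE1} to $(\xi e_1,(\xi,0,x),e_2)$. Since
\[
(\xi,0,x)=xe_3-\tfrac ub\,e_2+\tfrac1b\,(b\xi,u,0),
\]
we obtain
\[
\Phi S(b,x)=|b|^{-\frac12}\int\psi(-u/b)\,W[xe_3;e_2;(b\xi,u,0)]\,du .
\]
Take out the central element $x$, replace $u$ by $xu$, and compare with \eqref{orbital}. This gives \eqref{step4}.
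\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcubic}]
The proposition writes the descent of $z_\Pi$ as a composition of unitary operators in two variables. Let us see what they do on the trivial central character, that is, for $O_0(a,t)=\varphi(a/t)$. Put
\[
\varphi_1=\psi(y^{-1})\,\Phi_\Pi\varphi,\qquad\varphi_2=\Phi_\omega\varphi_1,\qquad\varphi_3=\Phi_\Pi^{-1}\varphi_2 .
\]
The four equations give, in turn,
\begin{align*}
Q(z,t)&=\omega(t)^{-1}\varphi_1(-zt), & R(a,x)&=\omega(x)\,\varphi_3(-a/x),\\
S(y,x)&=\omega(x)\,\psi(y)\,\varphi_3(y), & O_1(1/x,b/x)&=\Phi_\Pi(\psi\varphi_3)(b).
\end{align*}
The point $(1/x,b/x)$ has $y$-coordinate $1/b$. So the induced operator is the right-hand side of \eqref{GL3formula}.

A priori, the two-variable identity gives equality of the induced operators only for almost every central character. On the characters $|\cdot|^{iu}$, $u\in\mathbb R$, both induced operators are obtained from those at $u=0$ by shifting the arguments of unitary gamma factors and multiplying by unitary powers of $|y|$. Both are therefore strongly continuous in $u$, and they agree at $u=0$. This proves \eqref{GL3formula}.

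For \eqref{cubicformula}, let $\Pi$ correspond, under the local Langlands correspondence, to the representation of the Weil group induced from $\chi$. It is tempered, with central character $\eta\cdot\chi|_{F^\times}$. With $\lambda=\lambda(K/F,\psi)$, inductivity of gamma factors gives $\Phi_\Pi=\lambda\Phi_{K,\chi}$ and $\HH_\Pi=\lambda^2\HH_{K,\chi}$. The formula follows.
\end{proof}

For a quadratic algebra $K$ we have $\HH_{K,\chi}=\HH_{K\times F,(\chi,1)}\circ\HH_1^{-1}$. Hence \eqref{Jacquet} and \eqref{cubicformula} give an abelian word over $k$, valid at every place, for each extension of number fields of degree at most three.

\section{The classical limit}\label{secclassical}

In this section $F$ is non-Archimedean, with uniformizer $\varpi$. We attach to each letter a birational map, and show that identities between words give identities between these maps.

\subsection{Concentrated sequences}

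Fix $\psi$, and put $\psi_\ell(x)=\psi(\varpi^{-\ell}x)$. Let $\mathfrak t$ be the Lie algebra of $T$, and fix $s\in\mathfrak t^*(F)$. Choose unitary characters $\chi_\ell$ of $T(F)$ such that
\[
\chi_\ell(\exp\varpi^\ell X)=\psi(\langle s,X\rangle)
\]
on any given compact set of $X$, for $\ell\gg0$. To do so, use this formula on $\exp(\varpi^{\lceil\ell/2\rceil}L)$, for a lattice $L\subset\mathfrak t(F)$, and extend the character to $T(F)$.

\begin{definition}
A sequence of non-zero functions $\varphi_\ell\in C_c^\infty(F^\times)$, defined for $\ell\gg0$, is \emph{concentrated at} $(y_0,\sigma_0)\in F^\times\times F$ if it has the following property. For every neighborhood $U$ of $y_0$ and every compact $B\subset F$, once $\ell$ is large, $\varphi_\ell$ is supported in $U$ and
\begin{equation}\label{frequency}
\varphi_\ell\big(y(1+\varpi^\ell x)\big)=\psi(\sigma_0x)\,\varphi_\ell(y)\qquad(y\in F^\times,\ x\in B).
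\end{equation}
\end{definition}

The sequence determines the point, and multiplying its terms by non-zero scalars does not change it. Every point occurs: take $\psi_\ell(\sigma_0\log(y/y_0))$ on $y_0(1+\varpi^{\lceil\ell/2\rceil}\mathfrak o_F)$.

We apply a letter to a sequence by applying it to the $\ell$-th term with parameters $(\chi_\ell,\psi_\ell)$. For $\lambda:R_E\to T$, regard $\lambda^*s$ as an element of $E_F$ by means of the trace form. Put
\[
\Omega=d\sigma\wedge\frac{dy}y,\qquad c=\sigma^2+y .
\]

\begin{proposition}\label{propclassical}
For $(s,y_0,\sigma_0)$ in a non-empty Zariski open set, an abelian letter takes sequences concentrated at $(y_0,\sigma_0)$ to sequences concentrated at a point $(y_1,\sigma_1)$. For type \emph{(I)} this point is given by
\[
m(y_1)=y_0,\qquad\sigma_1=y_1\cdot\Big(\sigma_0\frac{m'}m+h'+\langle s,g^{-1}g'\rangle\Big)(y_1).
\]
For type \emph{(II)} it is given by
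\[
\sigma_1=\sigma_0,\qquad y_1=y_0\,\Nm(\lambda^*s-a\sigma_0)^{\mp a}.
\]
Both maps are birational, are defined over $k(\mathfrak t^*)$, and preserve $\Omega$.
\end{proposition}

\begin{proof}
For type (I), assume that $y_1\neq0,\infty$, and that $y_1$ is not a singular point of $u$, $g$ or $h$. The new supports shrink to $y_1$, near which $u$ is constant. Write
\[
m\big(y(1+\varpi^\ell x)\big)=m(y)(1+\varpi^\ell x').
\]
As $y\to y_1$ and $\ell\to\infty$, the element $x'$ tends to $xy_1m'(y_1)/m(y_1)$, uniformly for $x\in B$. The same first-order expansion applies to $g$ and $h$. Since $\psi$ is locally constant, \eqref{frequency} holds for the new sequence, with $\sigma_1$ in place of $\sigma_0$.

A letter of type (II) commutes with multiplicative translations, so it preserves \eqref{frequency}. It remains to locate the support. Assume that $x_0=\lambda^*s-a\sigma_0$ is invertible. If $\hat\varphi_\ell(\nu)\neq0$, then $\nu(1+\varpi^\ell x)=\psi(-\sigma_0x)$ for $x\in B$. Hence the character $\theta=\eta\cdot(\chi_\ell\circ\lambda)\cdot(\nu^a\circ\Nm)$ satisfies
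\[
\theta(1+\varpi^\ell z)=\psi(\tr x_0z)
\]
on any given lattice $L'\subset E_F$, for $\ell\gg0$, uniformly in $\nu$.

In particular, $\theta$ is ramified on each factor of $E_F$. Its gamma factor is then a non-zero monomial on each component of the space of characters $\nu$ that occurs. So the image of $\varphi_\ell$ is a non-zero element of $C_c^\infty(F^\times)$.

This gamma factor is the Gauss integral $\int\theta^{-1}(x)|x|^{1/2}\psi_\ell(\tr x)\,d^\times x$. Averaging over $x\mapsto x(1+\varpi^\ell z)$, $z\in L'$, shows that only those $x$ with $x-x_0$ in the dual lattice of $L'$ contribute. Fix a compact open subgroup $J\subset F^\times$, and take $L'$ large. Then, for every character $\varepsilon$ of $F^\times/J$,
\[
\gamma_{E_F}(\theta\cdot\varepsilon^a\circ\Nm)=\varepsilon(\Nm x_0)^{-a}\,\gamma_{E_F}(\theta).
\]
A function $\varphi$ is supported in $y_0J$ if and only if $\hat\varphi(\nu\varepsilon)=\varepsilon(y_0)\hat\varphi(\nu)$ for all $\nu$ and all such $\varepsilon$. So the image is supported in $y_1J$, as required.

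Each of the two maps changes $\sigma\,dy/y$ by a closed form, and so preserves $\Omega$.
\end{proof}

We call the map $(y_0,\sigma_0)\mapsto(y_1,\sigma_1)$ the \emph{classical limit} of the letter.

\subsection{Hankel transforms}

Apply the proposition to \eqref{Jacquet}, with $T=\Gm$ and $s\in F$. The three factors act by
\[
y_1=\frac y{s-\sigma},\qquad\sigma'=\sigma-y_1,\qquad y'=y_1(s+\sigma').
\]
We find $\sigma'^2+y'=\sigma^2+y$. So, in the coordinates $(c,\sigma)$, the classical limit of $\HH_\chi$ is
\[
\theta_s:(c,\sigma)\mapsto\Big(c,\ \frac{s\sigma-c}{s-\sigma}\Big).
\]
These maps commute with each other. The product $\theta_{s_1}\cdots\theta_{s_n}$ acts on $\sigma$ through the matrix
\begin{equation}\label{matrix}
\prod_{i=1}^n\begin{pmatrix}s_i&-c\\-1&s_i\end{pmatrix},\qquad\text{of determinant }\ \prod_{i=1}^n(s_i^2-c).
\end{equation}

Suppose that $F$ splits $E$. By \eqref{split}, the letter $\HH_{E_F,\chi\circ\lambda}$ has a classical limit. It is the product of the maps $\theta_{s_i}$, where the $s_i$ are the components of $\lambda^*s$. This product is symmetric in the $s_i$, so it is defined over $k(\mathfrak t^*)$.

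\begin{corollary}\label{corclassical}
Assume that $F$ splits $K$ and the fields in the letters of type \emph{(III)} of a word $A$. If $A$ represents the Hankel transform of $K$, then the composition of the classical limits of its letters is $\theta_{s_1}\cdots\theta_{s_n}$, where the $s_i$ are the components of $\lambda_K^*s$.
\end{corollary}

\begin{proof}
Apply both operators to a concentrated sequence. The two rational maps agree at all $F$-points $(s,y_0,\sigma_0)$ of a non-empty Zariski open subset of an affine space. Hence they are equal.
\end{proof}

\begin{remark}
This gives a check on the signs in \eqref{GL3formula}. Take $(s_1,s_2,s_3)=(1,2,3)$ and $(y,\sigma)=(2,0)$. The maps $\theta_1,\theta_2,\theta_3$ send $\sigma$ successively to $-2$, $-\frac32$, $-\frac{13}9$. The right-hand side of \eqref{GL3formula} passes through the points $(\frac13,0)$, $(\frac13,-3)$, $(\frac{40}9,-3)$, $(\frac{40}9,\frac{13}9)$, and also ends with $\sigma=-\frac{13}9$.
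\end{remark}

\section{The obstruction in the Cremona group}

\subsection{Statement}

Let $\kk$ be a field of characteristic zero, and $\Gamma=\Gal(\bar\kk/\kk)$. Let $s_1,\dots,s_n\in\bar\kk$ be a single $\Gamma$-orbit, with distinct squares. Put $\Theta=\theta_{s_1}\cdots\theta_{s_n}$.

\begin{theorem}\label{thmCremona}
If $n\ge4$, then $\Theta$ is not a composition of birational maps of the plane that are defined over $\kk$, preserve $\Omega$, and are each of one of the following kinds:
\begin{enumerate}
\item[(a)] maps that preserve the pencil $y=\mathrm{const}$;
\item[(b)] maps that preserve the pencil $\sigma=\mathrm{const}$;
\item[(c)] maps that fix $c$ and, as maps of $\PP^1_c\times\PP^1_\sigma$, are isomorphisms over a neighborhood of every $b\in\PP^1_c(\bar\kk)$ such that $\kk(b)$ contains some $s_i$.
\end{enumerate}
\end{theorem}

\subsection{The Picard--Manin lattice}

We recall some standard facts \cite{Man,Can}. Let $\Lambda$ be the direct limit, under pullback, of the groups $\Pic(X)$, where $X$ runs over the smooth projective models of $\bar\kk(y,\sigma)$. It carries the intersection form, and the linear form $\kappa(x)=K_X\cdot x$. Birational maps act on $\Lambda$ by pullback and preserve both forms. So does $\Gamma$, and its action commutes with the maps defined over $\kk$.

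A prime divisor $D$ on some model defines a linear form $x\mapsto D\cdot x$. It is computed on any model that carries both $D$ and $x$.

By the Hodge index theorem, the classes in $\Lambda\otimes\mathbb R$ of non-negative square form two opposite convex cones $\pm\mathcal C$, where $\mathcal C$ contains the nef classes. Two non-zero elements of $\mathcal C$ have non-negative product. The product vanishes only if they are proportional and of square zero.

By a \emph{ruled model} I mean a model $M$ over $\kk$, isomorphic to $\PP^1\times\PP^1$, together with one of its two projections. It determines a fiber class $f\in\Lambda^\Gamma$, which is nef and satisfies $f^2=0$, $\kappa(f)=-2$. It also determines an orthogonal decomposition
\[
\Lambda=\Pic(M_{\bar\kk})\oplus\bigoplus_{e\in\EE_M}\Z e .
\]
Here $\EE_M$ consists of the total transforms of the exceptional curves of all points of $M_{\bar\kk}$, including infinitely near ones. These classes are effective, are permuted by $\Gamma$, and satisfy $e^2=\kappa(e)=-1$.

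\begin{lemma}\label{lemmaflip}
Let $M$ and $M'$ be ruled models with the same fiber class $f$, and let $e\in\EE_M$ lie over the point $b$ of the base.
\begin{enumerate}
\item Exactly one of $e$ and $f-e$ belongs to $\EE_{M'}$.
\item In the second case, $M\dashrightarrow M'$ is not an isomorphism over $b$, and $e$ is fixed by $\Gal(\bar\kk/\kk(b))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orthogonal complement of $f$ is $\Z f\oplus\bigoplus_{e'\in\EE_{M'}}\Z e'$. Since $e^2=-1$, we have $e=rf\pm e'$ for some $r\in\Z$ and $e'\in\EE_{M'}$. Applying $\kappa$ gives $r=0$ for the upper sign, and $r=1$ for the lower one. This proves (1).

In the second case $e$ is not orthogonal to $\Pic(M'_{\bar\kk})$, so it is the class of a base point of $M\dashrightarrow M'$. Let $t$ be a local parameter at $b$. By the elementary divisor theorem, in suitable fiber coordinates the map is $(t,z)\mapsto(t,z/t^d)$ near $b$. Its base points over $b$ therefore form a single chain of $d$ points, each infinitely near to the previous one. The group $\Gal(\bar\kk/\kk(b))$ preserves this chain and its order, so it fixes every member.
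\end{proof}

\subsection{Proof of Theorem \ref{thmCremona}}

Let $f_y,f_\sigma,f_c$ be the fiber classes of the functions $y,\sigma,c$. Let $\EE$ and $\EE^c$ be the sets of exceptional classes of $\PP^1_y\times\PP^1_\sigma$ and $\PP^1_c\times\PP^1_\sigma$. Call a class \emph{special} if its stabilizer in $\Gamma$ is the stabilizer of some $s_i$.

Suppose that $\Theta=g_r\circ\cdots\circ g_1$, with each $g_j$ as in the theorem. Put $G_j=g_j\circ\cdots\circ g_1$ and $\EE_j=G_j^*\EE$, with $G_0$ the identity.

\subsubsection*{First step: following the base points}

The two models above have the projection to $\sigma$ in common, and are isomorphic over $\sigma\neq\infty$. By Lemma \ref{lemmaflip}, the sets $\EE$ and $\EE^c$ differ only in $\Gamma$-invariant classes. So they contain the same special classes.

If $g$ is of kind (c), the same lemma shows that $\EE^c$ and $g^*\EE^c$ contain the same special classes. Indeed, if a special class is fixed by $\Gal(\bar\kk/\kk(b))$, then $\kk(b)$ contains some $s_i$. It follows that $\EE$ and $g^*\EE$ also contain the same special classes.

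The determinant in \eqref{matrix} has a simple zero at $c=s_i^2$. Over this point $\Theta$ is a single elementary transformation: it blows up one point, with class $e_i\in\EE^c$, and contracts the fiber through it. The group $\Gamma$ permutes the $e_i$ as it permutes the $s_i$, so these classes are special. Therefore
\[
e_i\in\EE_0,\qquad e_i':=f_c-e_i\in\EE_r .
\]

We now define special classes $e_i^{(j)}\in\EE_j$, starting from $e_i^{(0)}=e_i$. If $g_j$ is of kind (c), put $e_i^{(j)}=e_i^{(j-1)}$. Otherwise let $f_j$ be $G_{j-1}^*f_y$ or $G_{j-1}^*f_\sigma$, according as $g_j$ is of kind (a) or (b). Let $e_i^{(j)}$ be the one of
\[
e_i^{(j-1)},\qquad f_j-e_i^{(j-1)}
\]
which lies in $\EE_j$. By Galois equivariance, the choice is the same for all $i$. Call the step a \emph{flip} in the second case.

I claim that $e_i^{(r)}=e_i'$. There is a sign, independent of $i$ and $l$, such that $e_i^{(r)}-e_l^{(r)}=\pm(e_i'-e_l')$. All four classes lie in the linearly independent set $\EE_r$. The lower sign would give $e_1^{(r)}=e_2'=e_3'$, which is false. The upper sign gives the claim.

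\subsubsection*{Second step: the congruence}

Put
\[
V_j=\sum_{i=1}^ne_i^{(j)},\qquad w=2V_0-nf_c .
\]
These classes are $\Gamma$-invariant, and
\[
V_j^2=\kappa(V_j)=-n,\qquad w^2=-4n,\qquad w\cdot f_c=\kappa(w)=0 .
\]
The integer $d_j=w\cdot e_i^{(j)}$ is independent of $i$. We have $d_0=-2$ and $d_r=2$.

At a flip, $d_j=w\cdot f_j-d_{j-1}$. Since $f_j$ is $\Gamma$-invariant,
\[
w\cdot f_j=2n\,(e_1\cdot f_j)-n\,(f_c\cdot f_j)\equiv0\pmod n .
\]
Hence $d_j\equiv\pm2\pmod n$ for all $j$. As $n\ge4$, this gives
\begin{equation}\label{gap}
|d_j|\ge2 .
\end{equation}

\subsubsection*{Third step: crossing the wall}

Choose $j$ with $d_{j-1}<0<d_j$; this step is a flip. Put $\alpha=-d_{j-1}$, $\beta=d_j$, $f=f_j$, and
\[
x=w-\alpha V_{j-1},\qquad x'=w+\beta V_j .
\]
We have $w\cdot V_{j-1}=-n\alpha$ and $w\cdot V_j=n\beta$. Therefore
\[
x^2=n(\alpha^2-4),\qquad x'^2=n(\beta^2-4),\qquad\kappa(x)=n\alpha,\qquad\kappa(x')=-n\beta .
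\]
By \eqref{gap}, $x$ and $x'$ are non-zero elements of $\pm\mathcal C$.

Since $V_{j-1}$ is effective and $f_c$ is nef, $x\cdot f_c\le0$. If the inequality is strict, then $x\in-\mathcal C$. If not, $x$ is a multiple of $f_c$, and a negative one because $\kappa(x)>0$. So $x\in-\mathcal C$ in both cases. In the same way, $x'\in\mathcal C$.

Both $V_{j-1}$ and $V_j$ are orthogonal to $f$, so
\[
0\ge x\cdot f=w\cdot f=x'\cdot f\ge0 .
\]
Thus $x$ is a multiple of $f$. Then $x^2=0$, so $\alpha=2$, and applying $\kappa$ gives $x=-nf$. In other words,
\begin{equation}\label{crossing}
2(V_0-V_{j-1})=n(f_c-f).
\end{equation}

\subsubsection*{Last step: parity}

If $D$ is a $\Gamma$-stable prime divisor, then $D\cdot V_0$ and $D\cdot V_{j-1}$ are divisible by $n$. So \eqref{crossing} gives
\begin{equation}\label{parity}
D\cdot f\equiv D\cdot f_c\pmod 2 .
\end{equation}

The form $\Omega$ has poles along the curves $\sigma=\infty$ and $y=0$ of $\PP^1_y\times\PP^1_\sigma$. The first is a section of the pencil $y=\mathrm{const}$, and the second of the pencil $\sigma=\mathrm{const}$. Transport the appropriate one by $G_{j-1}$, which is defined over $\kk$ and preserves $\Omega$. We obtain a $\Gamma$-stable prime divisor $D$, along which $\Omega$ has a pole, with $D\cdot f=1$.

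On the other hand, $D\cdot f_c$ is the degree of the map $c:D\to\PP^1$. If it is non-zero, then $D$ is a curve in $\PP^1_c\times\PP^1_\sigma$ that dominates the first factor. There
\[
\Omega=\frac{d\sigma\wedge dc}{c-\sigma^2},
\]
which has no pole along $\sigma=\infty$. So $D$ is the curve $c=\sigma^2$, which is geometrically irreducible and of degree two over the $c$-line. Hence $D\cdot f_c\in\{0,2\}$. This contradicts \eqref{parity}, and proves the theorem. \qed

\begin{remark}
For $n=3$ the only step that fails is \eqref{gap}, since $2\equiv-1\pmod3$. Formula \eqref{GL3formula} shows that the theorem itself fails there.
\end{remark}

\section{Proof of the main theorem, and an application}

\subsection{Base change}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $F$ be the completion of $k$ at the given place. Suppose that a word $A$ as in the theorem represents the Hankel transform of $K$. Put $\kk=k(\mathfrak t^*)$, a purely transcendental extension of $k$.

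Since $\lambda_K$ has finite kernel, the components $s_1,\dots,s_n$ of $\lambda_K^*s$ are linearly independent linear forms on $\mathfrak t^*_{\bar k}$. In particular, their squares are distinct. They form one Galois orbit over $\kk$, and $\kk(s_i)\simeq K\otimes_k\kk$.

By Corollary \ref{corclassical}, $\Theta=\theta_{s_1}\cdots\theta_{s_n}$ is the composition of the classical limits of the letters of $A$. These are defined over $\kk$ and preserve $\Omega$. Letters of types (I) and (II) give maps of kinds (a) and (b).

Consider a letter of type (III), attached to $(E,\lambda)$. By \eqref{matrix}, its classical limit is an isomorphism over every point $b$ other than $\infty$ and the squares of the components of $\lambda^*s$. For each of these exceptional points, $\kk(b)$ embeds over $\kk$ into $E\otimes_k\kk$. If $\kk(b)$ contained some $s_i$, then $K$ would embed into $E\otimes_k\kk$. It would then embed into $E$, which is algebraically closed in that field. This is excluded, so the map is of kind (c).

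We have contradicted Theorem \ref{thmCremona}.
\end{proof}

\subsection{Twists of $\GL_n$}

Formula \eqref{GL3formula} recovers the twists of $\Pi$ by $\PGL_2$ from its twists by characters. No formula of this shape exists in higher rank.

\begin{corollary}\label{corGLn}
Let $F$ be a $p$-adic field, and $n\ge4$. Consider words in the following operators:
\begin{itemize}
\item letters of type \emph{(I)} over $F$, with $\chi(g(y))$ replaced by the value of the central character of $\Pi$ at $g(y)$, where $g\in F(y)^\times$;
\item multiplication of $\hat\varphi(\nu)$ by $\gamma(\rho(\Pi)\otimes\eta\nu^a)^{\pm1}$, where $\rho$ is an algebraic representation of $\GL_n(\mathbb C)$, $\eta$ is a fixed quasi-character, and $a$ is a non-zero integer.
\end{itemize}
No such word equals $\HH_\Pi$, up to scalars, for all $\psi$ and all unitary principal series $\Pi$ of $\GL_n(F)$.
\end{corollary}

\begin{proof}
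Apply Section \ref{secclassical} with $k=F$ and $T=\Gm^n$, where $\Pi$ is induced from $\chi$. An operator of the second sort is a product of letters of type (II), one for each weight of $\rho$. Its classical limit is therefore of kind (b), and is symmetric in $s_1,\dots,s_n$. The classical limit of an operator of the first sort is of kind (a), and is also symmetric.

So all these maps are defined over $\kk=F(s_1,\dots,s_n)^{S_n}$, over which the $s_i$ form one Galois orbit. By \eqref{split}, the classical limit of $\HH_\Pi$ is $\theta_{s_1}\cdots\theta_{s_n}$. The argument of Corollary \ref{corclassical} and Theorem \ref{thmCremona} now give the result.
\end{proof}

\end{document}
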